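# A short proof of normalization for generalized vorticity equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popovych and Bihlo proved that a wide class of generalized vorticity equations is normalized and found its equivalence group. A short proof of this theorem is given. The linearization operator of the equation is commuted twice with the transformed time variable. The second commutator shows that the new time depends only on the old one. The first then relates the old and the new Laplacian, which determines the rest of the transformation. No nondegeneracy condition on the arbitrary element is needed. The equivalence groups of two subclasses and the equivalence algebra used in invariant parameterization are derived as consequences.

## 1. Introduction

Closing the averaged barotropic vorticity equation leads to classes of differential equations whose arbitrary elements represent the unresolved processes. Popovych and Bihlo [8] construct symmetry preserving closures by group classification of such classes. Their classification is exhaustive because the classes are *normalized* [9]: every point transformation between two equations of a class comes from its equivalence group.

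The widest class in [8] is

$$\zeta_t=F(t,x,y,\psi,\psi_x,\psi_y,\zeta,\zeta_x,\zeta_y,\zeta_{xx},\zeta_{xy},\zeta_{yy}),\qquad \zeta:=\psi_{xx}+\psi_{yy}. \tag{1}$$

With $\{u,v\}=u_xv_y-u_yv_x$, it contains the nested subclasses

$$\zeta_t+\{\psi,\zeta\}=H(t,x,y,\zeta,\zeta_x,\zeta_y,\zeta_{xx},\zeta_{xy},\zeta_{yy}), \tag{2}$$

$$\zeta_t+\{\psi,\zeta\}=\mathrm D_xf^1(t,x,y,\zeta_x,\zeta_y)+\mathrm D_yf^2(t,x,y,\zeta_x,\zeta_y). \tag{3}$$

The whole hierarchy rests on the normalization of class (1) [8, Theorem 2], which was also used in [1] to find the point symmetry group of the vorticity equation on the beta-plane. The proof in [8] is by the direct method. Old derivatives up to order four are expressed through new ones, and the equation is split with respect to five families of derivatives. A rank argument and a determinant identity then show that the new time depends only on the old one. Three further splittings give the other components.

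We know of no other proof for class (1). The algebraic method applied in [1] and, for multi-layer models, in [5] starts from known Lie invariance algebras, which are not available for a general $F$. Analogous restrictions on transformations of $(1+1)$-dimensional equations are due to Magadeev [6] and to Kingston and Sophocleous [4].

The aim of the present paper is to replace the computation in [8] with one operator identity. Both tools involved are classical: the behavior of the linearization operator under changes of variables (cf. [2, 7]) and the calculus of principal symbols [3]. What we need of them is proved below. The observation that shortens the proof is that, for every equation of the form (1),

> *the commutator of the linearization operator with time is the Laplacian.*

The paper is arranged as follows. Section 2 fixes the notation and presents the two tools. The main theorem is proved in Section 3.1. Sections 3.2 and 3.3 deduce the other two theorems of [8], which concern classes (2) and (3). There we follow [8] in descending through the subclasses and in choosing the group parameters. Section 4 contains a summary.

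## 2. The basic idea

All functions are smooth and all considerations are local. We put $z=(z_0,z_1,z_2)=(t,x,y)$. The indices $i,j,k$ take the values $1,2$, the indices $\mu,\nu$ take the values $0,1,2$, and repeated indices are summed. Subscripts of functions denote derivatives, $\mathrm D_\mu$ are the total derivatives, and $\Delta=\mathrm D_i\mathrm D_i$.

A point transformation

$$\tilde z_\mu=Z^\mu(z,\psi),\qquad \tilde\psi=\Psi(z,\psi),\qquad T:=Z^0, \tag{4}$$

prolongs to a local diffeomorphism of jet spaces wherever $\det(\mathrm D_\mu Z^\nu)\ne0$. We regard it as a change of jet coordinates, so that $\mathrm D_\mu=(\mathrm D_\mu Z^\nu)\tilde{\mathrm D}_\nu$.

The transformation is *admissible* for a pair of equations of a class if it maps the first, viewed as a hypersurface in the fourth-order jet space, to the second. The (usual) *equivalence group* consists of the point transformations of the joint space of jet variables and arbitrary elements that project to prolonged transformations (4) and map each equation of the class to the equation with the transformed arbitrary elements. The class is *normalized* if this group induces all its admissible transformations.

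The *linearization operator* of a differential function $P$ is $\ell_P=\sum_\alpha P_{\psi_\alpha}\mathrm D^\alpha$, where $\alpha$ runs through multiindices. The same construction in the new coordinates gives an operator $\tilde\ell_P$. Functions are identified with multiplication operators.

**Proposition 1.** *For any transformation (4) and any differential function $P$,*

$$\ell_P=\tilde\ell_P\circ a+Z^\mu_\psi\,(\tilde{\mathrm D}_\mu P),\qquad a:=\Psi_\psi-\tilde\psi_\mu Z^\mu_\psi .$$

*Proof.* Take functions $\psi(z)$ and $v(z)$, put $\psi^s=\psi+sv$, and let $\tilde\psi^s(\tilde z)$ be the image of $\psi^s$. Then

$$\tilde\psi^s\big(Z(z,\psi^s)\big)=\Psi(z,\psi^s),\qquad P[\psi^s](z)=P[\tilde\psi^s]\big(Z(z,\psi^s)\big).$$

Differentiate both equalities at $s=0$. The first gives $\partial_s\tilde\psi^s|_{s=0}=av$, and the second then gives $\ell_Pv=\tilde\ell_P(av)+Z^\mu_\psi(\tilde{\mathrm D}_\mu P)v$. ∎

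The second tool is the Leibniz rule. For an operator $A=\sum_\alpha A^\alpha\mathrm D^\alpha$ and a function $T$ we have $[A,T]=\sum_\alpha A^\alpha[\mathrm D^\alpha,T]$. The coefficients $A^\alpha$ are not differentiated here, so we may work at a single point of the jet space. Suppose that at this point $A$ has order $n$ and principal symbol $p(\xi)=\sum_{|\alpha|=n}A^\alpha\xi^\alpha$, where $\xi=(\xi_0,\xi_1,\xi_2)$. Each commutation with $T$ lowers the order and differentiates the symbol in the direction $\theta=(\mathrm D_0T,\mathrm D_1T,\mathrm D_2T)$. In particular, the terms of order $n-2$ in $[[A,T],T]$ have the symbol

$$\theta_\mu\theta_\nu\frac{\partial^2p}{\partial\xi_\mu\partial\xi_\nu}. \tag{5}$$

## 3. Admissible transformations of generalized vorticity equations

### 3.1. Normalization via commutators

**Theorem 1** ([8, Theorem 2]). *Class (1), with arbitrary smooth $F$, is normalized. The transformations forming its equivalence group are*

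$$\tilde t=T(t),\qquad \tilde x=Z^1(t,x,y),\qquad \tilde y=Z^2(t,x,y),\qquad \tilde\psi=\Upsilon(t)\psi+\Phi(t,x,y), \tag{6}$$

$$\tilde F=\frac1{T_t}\left(\frac\Upsilon LF+\Big(\frac\Upsilon L\Big)_t\zeta+\Big(\frac{\Phi_{kk}}L\Big)_t-\frac{Z^i_tZ^i_j}L\left(\frac\Upsilon L\zeta_j+\Big(\frac\Upsilon L\Big)_j\zeta+\Big(\frac{\Phi_{kk}}L\Big)_j\right)\right), \tag{7}$$

*where $Z^1_kZ^2_k=0$, $Z^1_kZ^1_k=Z^2_kZ^2_k=:L$ and $T_t\Upsilon L\ne0$.*

*Proof.* The linearization operator of $E=\zeta_t-F$ is

$$\ell_E=\Big(\mathrm D_t-\sum_{i\le j}F_{\zeta_{ij}}\mathrm D_i\mathrm D_j-F_{\zeta_i}\mathrm D_i-F_\zeta\Big)\Delta-F_{\psi_i}\mathrm D_i-F_\psi .$$

Two properties are visible from this formula.

* **(A)** At every point, the principal symbol of $\ell_E$ is $p=(\xi_1^2+\xi_2^2)\,q(\xi)$ with a nonzero polynomial $q$.
* **(B)** For every function $g(t)$ we have $[\ell_E,g]=g_t\Delta$ and $[\Delta,g]=0$.

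Let (4) map $E=0$ to $\tilde E=0$, where $\tilde E=\tilde\zeta_{\tilde t}-\tilde F$. We work at points of the hypersurface $E=0$. Since it is solved for $\psi_{tyy}$, all other jet variables are free on it. Both $E$ and $\tilde E$ vanish on it and have nonzero differentials, so there $d\tilde E=m\,dE$ with $m\ne0$. Hence $\ell_{\tilde E}=m\ell_E$, and Proposition 1 gives

$$m\,\ell_E=\tilde\ell_{\tilde E}\circ a+c$$

with a function $c$. Commute this identity once and twice with $T=\tilde t$, using (B) for the new equation:

$$m\,[\ell_E,T]=\tilde\Delta\circ a,\qquad [[\ell_E,T],T]=0. \tag{8}$$

*The time variable.* By (5) and the second identity in (8), the polynomial

$$p(\xi+s\theta)=\big((\xi_1+s\theta_1)^2+(\xi_2+s\theta_2)^2\big)\,q(\xi+s\theta)$$

has degree at most one in $s$. Choosing $\xi$ with $q(\xi)\neq0$, we see that $\theta_1=\theta_2=0$. Thus $T_i+\psi_iT_\psi=0$ identically, and so $T=T(t)$. As (4) is invertible, $T_t\ne0$. By (B), the first identity in (8) becomes

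$$\tilde\Delta\circ a=mT_t\,\Delta. \tag{9}$$

*The space variables.* We now have $\mathrm D_i=M_{ij}\tilde{\mathrm D}_j$ with the invertible matrix $M_{ij}=\mathrm D_iZ^j$. The second-order terms of (9) show that $M^{\mathsf T}M$ is scalar, so $M$ is a multiple of an orthogonal matrix. Its rows therefore have equal lengths. With $\mathbf Z=(Z^1,Z^2)$, this reads

$$|\mathbf Z_x+\psi_x\mathbf Z_\psi|^2=|\mathbf Z_y+\psi_y\mathbf Z_\psi|^2 .$$

The coefficient of $\psi_x^2$ gives $\mathbf Z_\psi=0$. Hence $(Z^j_i)$ is itself a nonzero multiple of an orthogonal matrix, which is the stated condition on $Z^1$ and $Z^2$. In other words, $\mathbf Z$ is a conformal map of the plane for each $t$, and consequently $\tilde\Delta=L^{-1}\Delta$.

*The dependent variable.* Now $a=\Psi_\psi$, and (9) reads $\Delta\circ a=mT_tL\,\Delta$. Its first-order terms give $\mathrm D_ia=0$, that is, $\Psi_{\psi i}+\psi_i\Psi_{\psi\psi}=0$. So $\Psi_\psi=\Upsilon(t)$, and $\Upsilon\ne0$ by invertibility. This proves (6).

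Conversely, for any transformation (6) the chain rule gives

$$\tilde\zeta=\frac{\Upsilon\zeta+\Phi_{kk}}L,\qquad \tilde{\mathrm D}_i=\frac{Z^i_j}L\mathrm D_j,\qquad \tilde{\mathrm D}_0=\frac1{T_t}\big(\mathrm D_t-w^j\mathrm D_j\big),\qquad w^j:=\frac{Z^i_tZ^i_j}L. \tag{10}$$

Thus the arguments of $F$ are transformed invertibly among themselves, and for every $F$ the equation $\zeta_t=F$ becomes $\tilde\zeta_{\tilde t}=\tilde F$ with $\tilde F$ given by (7). Since an equation (1) determines its right-hand side, (7) is the only possible extension of (6) to $F$. So (6)–(7) is the entire equivalence group, and it induces every admissible transformation. ∎

**Remark.** In [8], class (1) carries the condition $(F_{\zeta_x},F_{\zeta_y},F_{\zeta_{xx}},F_{\zeta_{xy}},F_{\zeta_{yy}})\ne0$. Theorem 1 describes, in particular, all admissible transformations between equations satisfying it. Strictly speaking, the condition has to be dropped for the whole group (6)–(7) to act on the class, since $\tilde x=x+t$ sends $F=\zeta_x$ to $\tilde F=0$.

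**Remark.** Properties (A) and (B) persist if $F$ also depends on the $\psi_{ij}$ and on spatial derivatives of $\zeta$ of any finite order. Theorem 1 and its proof therefore hold, in a jet space of suitable order, for these wider classes, which include hyperdiffusive closures.

### 3.2. Equations with the advection term

**Theorem 2** ([8, Theorem 3]). *Class (2) is normalized. The transformations forming its equivalence group are*

$$\tilde t=\tau,\qquad \tilde x+\mathrm i\varepsilon\tilde y=\lambda e^{\mathrm i\beta}(x+\mathrm iy)+\gamma^1+\mathrm i\gamma^2,\qquad \tilde\psi=\frac{\varepsilon\lambda^2}{\tau_t}(\psi+S)+K, \tag{11}$$

$$\tilde H=\frac\varepsilon{\tau_t^2}\Big(H-\frac{\tau_{tt}}{\tau_t}(\zeta+2\beta_t)+2\beta_{tt}-\frac{\lambda_t}\lambda(x\zeta_x+y\zeta_y)\Big)+\frac{\{K,\zeta\}}{\tau_t\lambda^2}+\frac2{\tau_t}\Big(\frac\sigma{\lambda^2}\Big)_t, \tag{12}$$

*where*

$$S=\frac{\beta_t}2(x^2+y^2)-\frac{\gamma^1_t}\lambda(x\sin\beta+y\cos\beta)+\frac{\gamma^2_t}\lambda(x\cos\beta-y\sin\beta),\qquad K=\delta+\frac\sigma2(x^2+y^2).$$

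*Here $\varepsilon=\pm1$, the functions $\tau,\lambda,\beta,\gamma^i,\sigma$ of $t$ are arbitrary with $\tau_t\ne0$ and $\lambda>0$, and $\delta(t,x,y)$ is any solution of $\delta_{kk}=0$.*

*Proof.* By Theorem 1, only transformations (6) need be considered. Let $\varepsilon$ be the sign of $\det(Z^i_j)$. The new Poisson bracket is then $\varepsilon L^{-1}\{\cdot,\cdot\}$, so

$$F=H-\{\psi,\zeta\},\qquad \tilde H=\tilde F+\varepsilon L^{-1}\{\Upsilon\psi+\Phi,\tilde\zeta\}.$$

By (7),

$$\tilde H=\frac{\Upsilon}{T_tL}\{\psi,\;\varepsilon T_t\tilde\zeta-\zeta\}+(\text{a function of the arguments of }H).$$

By (10), the arguments of $H$ are transformed invertibly among themselves. Hence the new equation belongs to (2) if and only if $\mathrm D_j(\varepsilon T_t\tilde\zeta-\zeta)=0$. This condition does not involve $H$, so the class is normalized.

The condition says that $L=\varepsilon T_t\Upsilon$ and that $\Phi_{kk}$ depends only on $t$. Put $\tau=T$ and $\lambda(t)=\sqrt L$. For each $t$, the function $Z^1+\mathrm i\varepsilon Z^2$ is holomorphic in $x+\mathrm iy$ and its derivative has the constant modulus $\lambda$, so it is affine. The Laplacian of $K:=\Phi-\Upsilon S$ is a function of $t$, which we call $2\sigma$. This gives (11).

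For these transformations $w^j\mathrm D_j=\frac{\lambda_t}{\lambda}(x\mathrm D_x+y\mathrm D_y)+\{S,\cdot\}$. Therefore (10) yields

$$\tilde\zeta=\frac\varepsilon{\tau_t}(\zeta+2\beta_t)+\frac{2\sigma}{\lambda^2},\qquad \tilde\zeta_i=\frac{\varepsilon Z^i_j\zeta_j}{\tau_t\lambda^2}, \tag{13}$$

and the new material derivative is

$$\tilde{\mathrm D}_0+\frac{\varepsilon}{\lambda^2}\{\tilde\psi,\cdot\}=\frac1{\tau_t}\Big(\mathrm D_t+\{\psi,\cdot\}-\frac{\lambda_t}\lambda(x\mathrm D_x+y\mathrm D_y)\Big)+\frac\varepsilon{\lambda^2}\{K,\cdot\}.$$

Applying it to $\tilde\zeta$ gives (12). ∎

### 3.3. Equivalence algebra via equivalence group

It is noted in [8] that the equivalence algebra of class (3), computed there by the infinitesimal method, can also be obtained from finite transformations. We take this route.

**Corollary 1** (cf. [8]). *Class (3) is normalized. Its equivalence group consists of the transformations (11) with $\tau_{tt}=\lambda_t=0$, extended by $\tilde f^j=Z^j_i(h^i+g^i)$, where*

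$$h^1=\frac{\varepsilon}{\tau_t^2}(f^1+\beta_{tt}x)+\frac x{\tau_t}\Big(\frac\sigma{\lambda^2}\Big)_t+\frac{K\zeta_y}{\tau_t\lambda^2},\qquad g^1=\chi\zeta_y-\rho_y,$$

$$h^2=\frac{\varepsilon}{\tau_t^2}(f^2+\beta_{tt}y)+\frac y{\tau_t}\Big(\frac\sigma{\lambda^2}\Big)_t-\frac{K\zeta_x}{\tau_t\lambda^2},\qquad g^2=-\chi\zeta_x+\rho_x,$$

*and the functions $\chi(t)$ and $\rho(t,x,y)$ are arbitrary.*

*Proof.* By Theorem 2, a transformation is admissible exactly when it has the form (11) and (12) holds with $H=\mathrm D_if^i$ and $\tilde H=\tilde{\mathrm D}_j\tilde f^j$. In view of (13), neither $H$ nor $\tilde H$ depends on $\zeta$, so $\tau_{tt}=0$.

Define $g^i(t,x,y,\zeta_x,\zeta_y)$ by $\tilde f^j=Z^j_i(h^i+g^i)$. The $Z^j_i$ depend only on $t$, so $\tilde H=\mathrm D_i(h^i+g^i)$, and (12) reduces to

$$\mathrm D_ig^i=\kappa\,(x\zeta_x+y\zeta_y),\qquad \kappa(t):=-\frac{\varepsilon\lambda_t}{\tau_t^2\lambda}.$$

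The coefficients of the $\zeta_{ij}$ give $g^1_{\zeta_x}=g^2_{\zeta_y}=g^1_{\zeta_y}+g^2_{\zeta_x}=0$. Hence $g^1=\chi\zeta_y+r^1$ and $g^2=-\chi\zeta_x+r^2$ with functions $\chi,r^i$ of $(t,x,y)$. The remaining terms give

$$\chi_x=\kappa y,\qquad \chi_y=-\kappa x,\qquad r^i_i=0 .$$

Cross-differentiation shows that $\kappa=0$. Thus $\lambda_t=0$, $\chi=\chi(t)$ and $(r^1,r^2)=(-\rho_y,\rho_x)$ for some $\rho$. Conversely, these data satisfy (12) for every $f$. So the listed transformations are equivalence transformations, and they induce all admissible ones.

It remains to exclude equivalence transformations in which the $g^i$ depend on the coordinates $f^k$. Applied to constant $f$, the above argument shows that $g$ has the stated form for each fixed value of $f$. For $f$ affine in $(x,y)$, the equation $\mathrm D_ig^i=0$ then reduces to $g^i_{f^k}f^k_i=0$. The values and slopes of $f$ at a point are arbitrary, so $g^i_{f^k}=0$. ∎

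**Theorem 3** ([8, Theorem 1]). *The equivalence algebra of class (3) is spanned by the vector fields*

$$
\begin{aligned}
&\partial_t,\qquad \mathcal D_1=t\partial_t-\psi\partial_\psi-\zeta_i\partial_{\zeta_i}-2f^i\partial_{f^i},\\
&\mathcal D_2=x\partial_x+y\partial_y+2\psi\partial_\psi-\zeta_i\partial_{\zeta_i}+f^i\partial_{f^i},\\
&\mathcal J(\beta)=\beta\,(x\partial_y-y\partial_x+\zeta_x\partial_{\zeta_y}-\zeta_y\partial_{\zeta_x}+f^1\partial_{f^2}-f^2\partial_{f^1})\\
&\qquad\qquad+\tfrac12\beta_t(x^2+y^2)\partial_\psi+\beta_{tt}(x\partial_{f^1}+y\partial_{f^2}),\\
&\mathcal X(\gamma^1)=\gamma^1\partial_x-\gamma^1_ty\partial_\psi,\qquad \mathcal Y(\gamma^2)=\gamma^2\partial_y+\gamma^2_tx\partial_\psi,\\
&\mathcal R(\sigma)=\tfrac12\sigma(x^2+y^2)(\partial_\psi+\zeta_y\partial_{f^1}-\zeta_x\partial_{f^2})+\sigma_t(x\partial_{f^1}+y\partial_{f^2}),\\
&\mathcal H(\delta)=\delta(\partial_\psi+\zeta_y\partial_{f^1}-\zeta_x\partial_{f^2}),\qquad \mathcal G(\rho)=\rho_x\partial_{f^2}-\rho_y\partial_{f^1},\qquad \mathcal Z(\chi)=\chi\partial_\psi .
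\end{aligned}
$$

*Here $\beta,\gamma^i,\sigma,\chi$ are arbitrary functions of $t$, the function $\rho(t,x,y)$ is arbitrary, and $\delta(t,x,y)$ satisfies $\delta_{kk}=0$. The components along the other jet variables are given by prolongation.*

*Proof.* The identity of the group in Corollary 1 has $\varepsilon=1$, $\tau=t$, $\lambda=1$ and all other parameters zero. We linearize (11), (13) and the formula for $\tilde f^j$ at the identity. The shift and the scaling of $\tau$ give $\partial_t$ and $\mathcal D_1$. The parameters $\lambda,\beta,\gamma^1,\gamma^2,\sigma,\delta,\rho$ give $\mathcal D_2,\mathcal J,\mathcal X,\mathcal Y,\mathcal R,\mathcal H,\mathcal G$, respectively. The parameter $\chi$ gives $\chi(\zeta_y\partial_{f^1}-\zeta_x\partial_{f^2})=\mathcal H(\chi)-\mathcal Z(\chi)$. Since $\mathcal H(\chi)$ is already in the list, this field can be replaced by $\mathcal Z(\chi)$. ∎

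## 4. Conclusion

The normalization of class (1) follows from two properties of the linearization operator: its principal symbol is divisible by that of the Laplacian, and its commutator with time is the Laplacian. Together they single out the time variable and lead to identity (9). The second-order terms of this identity determine the transformation of the space variables, and its first-order terms determine that of the stream function. Equations of orders three and four are treated together, and higher derivatives are transformed only after the form (6) is known. The results for classes (2) and (3) then follow by restriction.
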